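# Stable Eigenstates and Surviving Echoes in the Stadium Billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which wall displacements of the order of a wavelength preserve the highly excited eigenstates of a Bunimovich stadium. Under translations, rotations and dilations, the overlap of almost every state with its perturbed counterpart tends to an explicit average of the Bessel function $J_0$. Under every smooth deformation that changes the shape to first order, at any nonzero strength, the largest overlap with a perturbed eigenstate tends to zero. The same alternative governs the long-time echo signal. The proof covers every stadium and requires neither symmetry nor analyticity of the deformation.

## 1. Introduction

A trapped atom in a superposition of two internal states moves in two slightly different potentials. An echo sequence restores its coherence to the extent that the motional eigenstates of these potentials resemble each other. Andersen, Kaplan, Grünzweig and Davidson [1] examined this resemblance numerically in a hard-wall stadium at wave number $k\simeq100$. The states withstood a dilation until the wall had moved by about $1/k$. They were much more sensitive to a stretching of the straight sides, and a uniform normal displacement gave intermediate results.

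Barnett, Cohen and Heller [2,3] had identified translations, rotations and dilations as special deformations, whose fluctuating force is a total time derivative. A related mechanism produces the freeze of quantum fidelity [4]. Semiclassical approximations express the fidelity and the local density of states through the phase collected along classical orbits [5,6,7]. These works do not exclude further special deformations, or special strengths at which the phases cancel modulo $2\pi$.

The closest rigorous results concern deformations that preserve the lengths of periodic orbits. Chen, Kaloshin and Zhang [8] proved rigidity of piecewise analytic stadia with fixed straight sides. Shi [9], building on [10], treated mirror-symmetric $C^4$ deformations of the two circular caps. That work gives infinitesimal rigidity for sufficiently long stadia, and leaves a finite-dimensional space of possible exceptions for the others.

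In this paper we classify all smooth deformations of every stadium by their effect on the eigenstates, and we calculate the limiting overlap and echo. Section 2 states the result and reduces it to a condition on periodic orbits. Section 3 solves that condition. This step needs more smoothness than [9], but it allows any length, any motion of the straight sides and any asymmetry, and it uses the phases only modulo $2\pi$.

## 2. Principles of Dephasing by a Displaced Wall

We take $\hbar=2m=1$. The stadium $\Omega$ has unit semicircular caps centered at $(\pm L/2,0)$, with $L>0$. They meet the straight walls at four *junctions*. A smooth vector field $X$ on the plane defines the perturbed billiard $\Omega_\epsilon=(I+\epsilon X)\Omega$. Its outward normal component on the wall is $f=X\cdot\mathbf n$.

A *similarity field* is a field $Y(x)=a+\rho x^\perp+\lambda x$. It is *rigid* if $\lambda=0$. We call $X$ *shape preserving* if $f=Y\cdot\mathbf n$ for some similarity field, and *shape changing* otherwise. Put

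$$
\mathcal J(Y)=\frac1{|\Omega|}\int_\Omega J_0(|Y(x)|)\,dx .
$$

Let $H_1$ and $H_2$ be $-\Delta$ with Dirichlet conditions in $\Omega$ and $\Omega_\epsilon$. Wave functions are extended by zero, and each propagator includes the projection onto its own billiard. Let $\mu$ be the uniform probability measure on the points $z=(x,v)$ of $\Omega\times S^1$.

We consider normalized eigenstates $H_1\psi_n=k_n^2\psi_n$ such that, with $h=1/k_n\to0$ and $D=-i\nabla$,

$$
\langle\psi_n,b(x,hD)\psi_n\rangle\to\int b\,d\mu
\qquad\text{for all } b\in C_c^\infty(\Omega\times\mathbb R^2). \tag{1}
$$

By quantum ergodicity [11], every orthonormal eigenbasis has a subsequence of density one with this property. We take $\epsilon=\epsilon_n$ with $\epsilon_nk_n\to1$, so the strength of the perturbation is contained in $X$.

The local density of states $\nu_n$ is the spectral measure of $\psi_n$ for $(H_2-k_n^2)/2k_n$. Let $M_n$ be the largest modulus of the overlap of $\psi_n$ with a normalized eigenstate of $H_2$. Thus $M_n^2$ is the largest atom of $\nu_n$, and no labelling of levels through avoided crossings is needed. The echo signal of [1] is $P_2=\frac12(1-\operatorname{Re}\mathcal A_n)$, where

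$$
\mathcal A_n(t)=\langle\psi_n,e^{iH_1\tau}e^{iH_2\tau}e^{-iH_1\tau}e^{-iH_2\tau}\psi_n\rangle,
\qquad \tau=\frac t{2k_n}.
$$

Here $t$ is the distance travelled between pulses.

**Theorem.** *The measures $\nu_n$ converge weakly to a probability measure $\nu$.*

*(a) If $X$ is shape changing, then $\nu$ has no atoms, and*

$$
M_n\to0,\qquad \lim_{t\to\infty}\lim_{n\to\infty}\mathcal A_n(t)=0 .
$$

*(b) If $f=Y\cdot\mathbf n$ for a similarity field $Y$, then $\nu$ gives mass $\mathcal J(Y)^2$ to the point $-\lambda$ and has no atom elsewhere, and*

$$
\lim_{t\to\infty}\lim_{n\to\infty}\mathcal A_n(t)=\mathcal J(Y)^2\,\mathcal J(2Y).
$$

*(c) If $X=Y$, let $\psi_n'$ be the eigenstate of $H_2$ obtained from $\psi_n$ by the similarity $I+\epsilon Y$. Then*

$$
\langle\psi_n',\psi_n\rangle\to\mathcal J(Y),\qquad M_n\to|\mathcal J(Y)| .
$$

**The classical phase.** Let $\Phi_t$ be the unit-speed billiard flow. To a collision at angle $\varphi$ with the wall we assign the phase $\Theta=2f\sin\varphi$. Let $S_t(z)$ be the sum of these phases up to time $t$. The function $u=X(x)\cdot v$ jumps by $-\Theta$ at each collision. Writing $X'$ for the Jacobian matrix of $X$, we obtain

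$$
S_t=\int_0^t v\cdot X'v\,ds-u\circ\Phi_t+u. \tag{2}
$$

For a similarity field the integral equals $\lambda t$. Define a unitary group on $L^2(\mu)$ by

$$
(V_ta)(\Phi_tz)=e^{iS_t(z)}a(z).
$$

We first justify the phase approximation of [5,6,7] in the form we need. The use of quantum ergodicity to pass to $L^2(\mu)$ is in the spirit of [12]. For $w_n\in L^2(\mathbb R^2)$ and $a\in L^2(\mu)$, write $w_n\sim a$ if

$$
\|w_n-b(x,hD)\psi_n\|\to\|a-b\|_{L^2(\mu)}
$$

for every test symbol $b$ as in (1). By (1) and the symbol calculus, $\psi_n\sim1$ and $b(x,hD)\psi_n\sim b$. Test symbols are dense in $L^2(\mu)$. Hence the relation is linear, preserves limits of inner products, and is unaffected by restriction to $\Omega$. To find how uniformly bounded operators act on it, it suffices to check one sequence $w_n\sim a$ for each $a$ in a dense set.

**Proposition 1.** *If $w_n\sim a$, then $e^{-it(H_2-k_n^2)/2k_n}w_n\sim V_ta$ for each fixed $t$.*

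*Proof.* Cut $X$ off far from $\Omega$, put $\kappa=I+\epsilon X$, and define the unitary operator $\mathcal Uw=|\det\kappa'|^{1/2}\,w\circ\kappa$. Substituting $\kappa(x)$ into the Fourier integral for $b(x,hD)\psi_n$ shows that

$$
w_n\sim a\quad\Longrightarrow\quad\mathcal U^{\pm1}w_n\sim e^{\pm iu}a. \tag{3}
$$

On the fixed domain $\Omega$, the chain rule gives

$$
G_n:=\mathcal U\,\frac{H_2-k_n^2}{2k_n}\,\mathcal U^{-1}=\frac{-h^2\Delta-1}{2h}+Q_n .
$$

Here $Q_n$ is a polynomial of degree two in $hD$. Its coefficients converge smoothly to those of the symbol $-v\cdot X'v$. Put $G=-iv\cdot\nabla-v\cdot X'v$, with specular reflection at the wall. By (2), $V_t=e^{-iu}e^{-itG}e^{iu}$. We must therefore show that $e^{-itG_n}w_n\sim e^{-itG}a$.

Call $a$ *admissible* if it is smooth on $\overline\Omega\times S^1$, vanishes near the junctions and near vectors tangent to the wall, and agrees on velocities related by reflection. For such $a$ we construct $W_na\in H^2\cap H^1_0(\Omega)$ with

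$$
W_na\sim a,\qquad G_nW_na\sim Ga. \tag{4}
$$

Use a partition of unity in $x$. In an interior patch, extend $a$ to a test symbol $b$ and take $B=b(x,hD)$.

In a thin boundary patch, let $r$ be the distance to the wall, $y$ the arclength, and $(\eta_r,\eta_y)$ the dual momenta. On the support of $a$, the shell $|v|=1$ consists of two sheets with opposite nonzero values of $\eta_r$. There we can write $a=b_0+b_1\eta_r$, with smooth compactly supported $b_j(r,y,\eta_y)$. The reflection condition says that $b_1=0$ at $r=0$. Take

$$
B=\big(b_0(r,y,hD_y)+b_1(r,y,hD_y)\,hD_r\big)\chi,
$$

where the cutoff $\chi$ equals one near the supports of the $b_j$.

In both cases $W_na=B\psi_n$ vanishes on the wall, and

$$
G_nB\psi_n=\Big(\frac1{2h}[-h^2\Delta,B]+Q_nB\Big)\psi_n .
$$

On the shell, the limiting symbols of $B$ and of the bracketed operator are $a$ and $Ga$. This gives (4) away from the wall.

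Near the wall both operators are polynomials of degree at most three in $hD_r$, with bounded tangential operators as coefficients. Let $\zeta(r)$ be a cutoff to a collar of the wall. Elliptic regularity at a smooth Dirichlet boundary bounds the semiclassical $H^3$ norm of $\zeta\chi\psi_n$ by $C\|\zeta\psi_n\|+o(1)$, with $C$ independent of $\zeta$. By (1), this is arbitrarily small for a thin collar. Thus (4) holds.

Now take a smooth $a$ compactly supported among the interior points whose orbits avoid the junctions up to time $t$. Such functions are dense. The functions $a_s=e^{-isG}a$, for $s$ between $0$ and $t$, form a smooth admissible family. The construction of $W_n$ can be made linearly and uniformly on this family. Duhamel's formula gives

$$
\|e^{-itG_n}W_na-W_na_t\|\le\Big|\int_0^t\|G_nW_na_s-W_nGa_s\|\,ds\Big|.
$$

The integrand is bounded and tends to zero by (4). ∎

Taking $a=1$ and using Lévy's continuity theorem, we find that $\nu_n\to\nu$, where

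$$
\int e^{-i\omega t}\,d\nu(\omega)=\langle1,V_t1\rangle=\int e^{iS_t}\,d\mu. \tag{5}
$$

Applying the proposition also with $X=0$ gives

$$
\lim_{n\to\infty}\mathcal A_n(t)=\int e^{i(S_t-S_t\circ\Phi_t)}\,d\mu. \tag{6}
$$

**Atoms and periodic orbits.** By (5), an atom of $\nu$ requires an eigenfunction of $V_t$. Let $T$ be the collision map. We use the following known properties of the stadium [13,14].

1. The flow is Bernoulli.
2. The return map to first collisions with a cap is uniformly hyperbolic. In particular, a periodic orbit that meets a cap and avoids the junctions is hyperbolic.
3. Almost every point has local stable and unstable manifolds, which shrink exponentially under $T^j$ and $T^{-j}$ respectively. The two families are transverse and absolutely continuous.
4. On every local unstable manifold, the points that have a local stable manifold form a set of positive length, and vice versa. This is a standard consequence of the growth lemma.

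The next argument adapts that of Livšic [15]. We write $\Sigma$ for the sum of $\Theta$ over a periodic orbit.

**Proposition 2.** *Suppose $V_tg=e^{-i\omega t}g$ with $g\ne0$. Then, for the field $X+\omega x$, we have $\Sigma\in2\pi\mathbb Z$ on every periodic orbit that meets a cap and avoids the junctions.*

*Proof.* By ergodicity we may take $|g|=1$. Replace $X$ by $X+\omega x$ and $g$ by $ge^{-i\omega x\cdot v}$. By (2), now $g\circ\Phi_t=e^{iS_t}g$. So $g$ is constant along almost every free flight, and its value on the incoming flight satisfies $g\circ T=e^{i\Theta}g$.

By Lusin's theorem, $g$ is continuous on a compact set of collision measure greater than $1/2$. By the ergodic theorem, any two typical orbits lie in this set simultaneously infinitely often. Hence there is an invariant set $Z$ of full measure such that, for $z,z'\in Z$ on one local stable manifold,

$$
\frac{g(z')}{g(z)}=\exp\Big(i\sum_{j\ge0}\big[\Theta(T^jz)-\Theta(T^jz')\big]\Big).
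$$

The series converges uniformly, because $\Theta$ is Lipschitz. So $g|_Z$ is uniformly continuous along that manifold. The same holds for unstable manifolds.

Let $z_0$ be a first collision with a cap on the periodic orbit, and let $N$ be its period. By properties 3 and 4, we can choose an unstable manifold $\gamma^u$ that crosses $W^s_{\rm loc}(z_0)$ and lies in $Z$ up to zero length. Choose a stable manifold $\gamma^s$ crossing $W^u_{\rm loc}(z_0)$.

By the inclination lemma, for large $l$ there are points $z_l\in\gamma^u$ with $z_l'=T^{Nl}z_l\in\gamma^s$. Both sequences converge, and for some $\Lambda>1$,

$$
\operatorname{dist}(T^{Nj}z_l,z_0)\le C(\Lambda^{-j}+\Lambda^{j-l}),\qquad 0\le j\le l .
$$

By absolute continuity, almost every choice of $\gamma^s$ puts all these points in $Z$. Then $g(z_l')/g(z_l)$ converges. The displayed bound shows that $\sum_{j<Nl}\Theta(T^jz_l)-l\Sigma$ converges too. Therefore $e^{il\Sigma}$ converges, which forces $e^{i\Sigma}=1$. ∎

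## 3. Eigenstate Stability and Whispering Gallery Orbits

**Proposition 3.** *Let $f$ be continuous on $\partial\Omega$ and smooth on each of its four closed pieces. Suppose that $\Sigma\in2\pi\mathbb Z$ on every periodic orbit that meets a cap and avoids the junctions. Then $f$ is the normal component of a rigid field.*

By (2), subtracting a rigid field changes no $\Sigma$, and we do so freely. The proof treats first the straight walls, then the Taylor series at the junctions, and finally the caps.

**The orbits.** Parametrize the right and left caps by $(\pm(L/2+\cos\alpha),\sin\alpha)$, with $|\alpha|\le\pi/2$. Let $f_1,f_2$ be the restrictions of $f$ to them, and $f_+,f_-$ its restrictions to the upper and lower walls.

A passage along a cap consists of $q$ collisions at $\alpha_j=c+(2j-q-1)\varphi$, $1\le j\le q$. Its lines all touch the concentric circle of radius $p=\cos\varphi$. The two outer lines touch it at angles

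$$
c\pm q\varphi=\pm(\pi/2+\beta^\pm).
$$

At horizontal distance $d$ from the center, towards the other cap, an outer line is at distance $(p-d\sin\beta)/\cos\beta$ from the horizontal axis. Passages on opposite caps can therefore be joined, along either straight wall, in two ways:

$$
\begin{aligned}
&\text{directly:}&&\beta_1=-\beta_2=\beta,&&L\sin\beta=p_1-p_2;\\
&\text{with one bounce:}&&\beta_1=\beta_2=\beta,&&L\sin\beta=p_1+p_2-2\cos\beta .
\end{aligned}\tag{7}
$$

The bounce is at distance $d_i=(p_i-\cos\beta)/\sin\beta$ from the junction with cap $i$.

Consider one or two laps of the stadium. Fix the type of each crossing, and let the passages have $q_i=m_iq$ collisions, with fixed positive integers $m_i$. For large $q$, the closing conditions $2q_i\varphi_i=\pi+\beta_i^++\beta_i^-$ define a contraction in the unknowns $q_i\varphi_i$. The solution satisfies

$$
\varphi_i=\frac\pi{2q_i}+O(q^{-3}),\qquad\beta_i^\pm=O(q^{-2}).
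$$

Since $|\beta_i^\pm|<\varphi_i$, the cap collisions lie strictly inside the caps. At a bounce, $\beta<0$ and $d_i>0$. By convexity we have a true periodic orbit avoiding the junctions. The one-lap orbits with two direct crossings are those of [9].

Let $F_i'=f_i$. By the Euler–Maclaurin formula, the phase $2\sin\varphi\sum_jf_i(\alpha_j)$ of a passage has the asymptotic expansion $K_i^+(p,\beta^+)+K_i^-(p,\beta^-)$, where

$$
K_i^\pm(p,\beta)=\pm\frac{\sin\varphi}{\varphi}
\Big[\frac{\varphi\,\partial}{\sinh(\varphi\,\partial)}F_i\Big]\big(\pm(\pi/2+\beta)\big). \tag{8}
$$

We read (8) as a formal power series in $1-p$ and $\beta$. In particular, $\Sigma$ converges as $q\to\infty$ to the number of laps times $\int(f_1+f_2)$. Since its values lie in $2\pi\mathbb Z$, *it equals this limit for all large $q$.*

**The straight walls.** Compare two one-lap orbits with the same $q_1,q_2$. Both cross directly at the bottom, and one of them bounces at the top. Put $y_i=\pi^2/8q_i^2$ and $e_i=f_i(\pi/2)$. To leading order, $L\beta=y_2-y_1$ for the direct crossing. For the bounce, $L\beta=-(y_1+y_2)$ and $d_i/L=y_i/(y_1+y_2)$.

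Equating the two values of $\Sigma$ at order $q^{-2}$ gives

$$
(e_1-e_2)(y_2-y_1)=(2f_+-e_1-e_2)(y_1+y_2),
$$

with $f_+$ evaluated at the limiting bounce point. Thus

$$
f_+=(e_1d_2+e_2d_1)/L. \tag{9}
$$

These points are dense as $q_1/q_2$ varies, so $f_+$ is affine. After subtracting a rigid field we may assume that $f_+=0$ and $f_1'(\pi/2)=0$.

**The junctions.** We now show that $f_1$ and $f_2$ vanish to infinite order at $\pi/2$.

Group the terms (8) by crossings, and eliminate $\beta$ by (7). This defines formal series $E(p_1,p_2)$, $E_b(p_1,p_2)$ and $E_-(p_1,p_2)$ for a direct upper crossing, an upper bounce and a direct lower crossing.

The expansion of each $\Sigma$ built from these is a constant series. Otherwise its lowest nonconstant homogeneous part would vanish at all points $(m_i^{-2})_i$, which is impossible. The one-lap orbits therefore give $E=E_b$ and $E_-=\text{const}-E$. The two-lap orbits with direct crossings give

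$$
E(p_1,p_2)-E(p_3,p_2)+E(p_3,p_4)-E(p_1,p_4)=0 .
$$

Setting $p_3=p_4=1$ shows that $E=E_1(p_1)+E_2(p_2)$.

Use the variable $\sigma=p-\cos\beta$, and define $U_i(\sigma,\beta)=K_i^+(p,\beta)-E_i(p)$. Since $L>0$, the pair $(\sigma_1,\beta)$ can replace $(p_1,p_2)$ as formal coordinates in either case of (7). The identities $E=E_b=E_1+E_2$ become

$$
U_1(\sigma,\beta)=-U_2(\sigma-L\sin\beta,-\beta)=-U_2(L\sin\beta-\sigma,\beta). \tag{10}
$$

Hence $U_2$, and then $U_1$, is even under $(\sigma,\beta)\mapsto(-\sigma,-\beta)$. Write

$$
U_1=\sum_j\sigma^ju_j(\beta),\qquad U_2=\sum_j\sigma^j\tilde u_j(\beta).
$$

The series $u_j$ and $\tilde u_j$ have the parity of $j$.

By (8),

$$
K_1^+(\cos\varphi,2\delta+\varphi)-K_1^+(\cos\varphi,2\delta-\varphi)=2f_1(\pi/2+2\delta)\sin\varphi .
$$

The corresponding values of $\sigma$ are $\pm2\sin\delta\,\sin(\varphi\pm\delta)$. Using evenness, we get

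$$
\sum_{j\ge0}(2\sin\delta)^j\,[g_j(\delta)-g_j(-\delta)]=2f_1(\pi/2+2\delta)\sin\varphi, \tag{11}
$$

where $g_j(\delta)=\sin^j(\varphi+\delta)\,u_j(\varphi+2\delta)$. So the coefficient of each power of $\delta$ on the left is a multiple of $\sin\varphi$.

Order $\delta$ gives $u_0=\text{const}-f_1'(\pi/2)\cos\varphi$. Such a term contributes a multiple of $\sin\varphi$ at every order, so it does not affect the other $u_j$. Orders $\delta^2$ and $\delta^3$ give, for constants $A$ and $B$,

$$
2u_1'+u_1\cot\varphi=3A,\qquad(u_2\sin\varphi)'=B .
$$

Their formal solutions are

$$
u_1=A\Big(\varphi+\frac{\varphi^3}{21}+\frac{4\varphi^5}{1155}+\cdots\Big),\qquad
u_2=B\Big(1+\frac{\varphi^2}6+\frac{7\varphi^4}{360}+\cdots\Big).
$$

Orders $\delta^4$ and $\delta^5$ say that $g_1'''(0)+24g_3'(0)$ and $g_2'''(0)+24g_4'(0)$ are multiples of $\sin\varphi$. Up to $O(\varphi^5)$,

$$
\begin{aligned}
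g_1'''(0)&=A\big(-\tfrac97\varphi+\tfrac{153}{154}\varphi^3\big),& g_3'(0)&=5u_3'(0)\varphi^3,\\
g_2'''(0)&=B\big(4\varphi+\tfrac{14}{15}\varphi^3\big),& g_4'(0)&=4u_4(0)\varphi^3 .
\end{aligned}
$$

In a multiple of $\sin\varphi$, the cubic coefficient is $-1/6$ of the linear one. Therefore

$$
u_3'(0)=-\frac A{154},\qquad u_4(0)=-\frac B{60}. \tag{12}
$$

The same formulas hold for $U_2$, with constants $\tilde A,\tilde B$. By (10), the two junctions are related by

$$
\tilde u_j=(-1)^{j+1}\sum_{l\ge j}\binom lj(L\sin\beta)^{l-j}u_l. \tag{13}
$$

The terms linear in $\beta$ for $j=1$ and $j=3$ give

$$
\tilde A=A+2LB,\qquad\frac{\tilde A}{154}=\frac A{154}+\frac{LB}{15}.
$$

These force $B=0$. The constant term for $j=2$ gives $\tilde B=0$, so $u_2=\tilde u_2=0$. The $\beta^2$ term for $j=2$ then reads $3Lu_3'(0)=0$. By (12), $A=0$.

Suppose that $j\ge3$ is the first positive index with $u_j\ne0$. Order $\delta^{j+1}$ of (11) makes

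$$
\sin^{j-1}\varphi\,\big(j\,u_j\cos\varphi+2u_j'\sin\varphi\big)
$$

a multiple of $\sin\varphi$. Since it is $O(\varphi^2)$, it must vanish. But a leading term $\varphi^d$ of $u_j$ produces the nonzero term $(j+2d)\varphi^{j-1+d}$, a contradiction.

Thus $U_1$ is constant, and by (10) so is $U_2$. By (11) and its analogue for $U_2$, the Taylor series of $f_1$ and $f_2$ at $\pi/2$ vanish.

**The caps.** The same reasoning applies at the bottom, possibly with a different rigid field. Subtract that field from the original $f$. Then $f_-=0$, and the $f_i$ vanish to infinite order at $-\pi/2$. On the upper wall, and to infinite order at its ends, $f$ agrees with the normal component of a rigid field. On the two caps that component has the form

$$
\ell_1=a_1\cos\alpha+e_1\sin\alpha,\qquad \ell_2=-a_1\cos\alpha+e_2\sin\alpha .
$$

Consequently $r_i=f_i''+f_i$, extended by zero outside $[-\pi/2,\pi/2]$, is smooth on the line, and

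$$
f_i(\alpha)=\int_{-\infty}^\alpha\sin(\alpha-\gamma)\,r_i(\gamma)\,d\gamma .
$$

The same integral over the whole line is $\ell_i(\alpha)$. It remains to prove that $r_i=0$.

Insert this formula into the phase of a passage. The sum telescopes, and we obtain exactly

$$
2\sin\varphi\sum_jf_i(\alpha_j)=\int r_i(\gamma)\cos(\gamma-\gamma^*)\,d\gamma-\ell_i'(\pi/2+\beta^+),
$$

where $\gamma^*$ is the point of $c+q\varphi+2\varphi\mathbb Z$ nearest to $\gamma$.

For a one-lap orbit, the two terms $-\ell_i'$ add up to $e_1\sin\beta_1^++e_2\sin\beta_2^+$. An upper bounce adds $-2f_+\sin\beta$. By (7) and (9), the total is $\rho(p_1-p_2)$ for either type of crossing, with $\rho=(e_1-e_2)/L$. Expanding the periodic function $\cos(\gamma-\gamma^*)$ in a Fourier series, with $\xi_i=\pi/\varphi_i$, gives

$$
\Sigma=\rho(p_1-p_2)+\sum_{i=1}^2\frac{\sin\varphi_i}{\varphi_i}
\Big[\int r_i+2\sum_{m\ge1}\frac{(-1)^{m(q_i+1)}}{1-m^2\xi_i^2}\int r_i(\gamma)\cos\big(m\xi_i(\gamma-c_i)\big)\,d\gamma\Big]. \tag{14}
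$$

The sums over $m$ decrease faster than any power of $q$. The series $1$, $\cos\varphi$ and $\sin\varphi/\varphi$ are linearly independent. Constancy of $\Sigma$ therefore forces $\rho=\int r_1=\int r_2=0$. The limit of $\Sigma$ is then zero, so (14) vanishes for all large $q$.

Take $(q_1,q_2)=(q,2q)$, a choice used in [9] to separate the caps. Then $\xi_1=2q+O(1/q)$ and $\xi_2=4q+O(1/q)$. We claim that

$$
|\hat r_1(\xi_1)|\le C\sum_{m\ge2}|\hat r_1(m\xi_1)|+C\sum_{m\ge1}|\hat r_2(m\xi_2)| \tag{15}
$$

holds both for the cosine transforms and for the sine transforms, each with its own frequencies $\xi_i$.

For the cosine transforms, use two direct crossings, which give $c_i=0$. For the sine transforms, take the orbit with a bounce only at the top, and subtract (14) for its mirror image. The mirror image has the same $\xi_i$ and opposite $c_i$, so the integrals are replaced by $2\sin(m\xi_ic_i)\,\hat r_i(m\xi_i)$. To leading order, $c_1=-y_2/L$ and $c_2=-y_1/L$. Hence $|\sin(m\xi_ic_i)|\le Cm|\sin(\xi_1c_1)|$, and $\sin(\xi_1c_1)\neq0$. In both cases, division by the coefficient of $\hat r_1(\xi_1)$ gives (15).

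Put $R_N=\max_i\|r_i^{(N)}\|_{L^2}$. Up to sign, $\xi^N\hat r_i(\xi)$ is a sine or cosine transform of $r_i^{(N)}$. We use the Plancherel–Pólya inequality [16]: if $w$ is supported in $[-\pi/2,\pi/2]$, the values of its Fourier transform at real points at least one apart have $\ell^2$ norm at most $C\|w\|_{L^2}$.

Multiply (15) by $\xi_1^N$ and take the $\ell^2$ norm over $q\ge Q$, with $Q$ large and $N\ge2$. Since $\xi_2\ge3\xi_1/2$, the result is at most $C(2/3)^NR_N$.

Replacing $\xi_1$ by $2q$ in $\xi_1^N\hat r_1(\xi_1)$ costs at most $CR_N/Q$. This follows from the mean value theorem and the same inequality for $\gamma\,r_1^{(N)}(\gamma)$. The terms $(2q)^N\hat r_1(2q)$ with $q<Q$ have norm at most $C(2Q)^NR_0$.

Interchanging the caps gives the same estimates for $r_2$. Parseval's identity for the basis $\cos2q\gamma,\ \sin2q\gamma$ now yields

$$
R_N\le C(2Q)^NR_0+C\big(Q^{-1}+(2/3)^N\big)R_N,
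$$

with $C$ independent of $N$ and $Q$. Fix $Q>4C$. For all large $N$ it follows that $R_N\le2C(2Q)^NR_0$. Each $r_i$ is therefore real analytic on the line. Having compact support, it vanishes.

So $f_1=f_2=0$, and $f_+=0$ by (9). This proves Proposition 3. ∎

**Proof of the Theorem.** Convergence of $\nu_n$ was shown in (5).

(a) By Propositions 2 and 3, an eigenfunction of $V_t$ would make $(X+\omega x)\cdot\mathbf n$ the normal component of a rigid field. For shape-changing $X$ this is impossible, so $\nu$ has no atoms. The distribution functions of $\nu_n$ then converge uniformly, and $M_n\to0$.

For the echo, consider the flow $(z,\vartheta)\mapsto(\Phi_tz,\vartheta+S_t(z))$, with $\vartheta$ taken modulo $2\pi$. On the nonzero Fourier modes in $\vartheta$, it acts by the groups $V_t$ of the nonzero integer multiples of $X$. All these fields are shape changing. The zero mode is the billiard flow itself, so the extended flow is weakly mixing.

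Rudolph's theorem [17] states that a weakly mixing compact group extension of a Bernoulli shift is Bernoulli. The time-one map is therefore mixing of all orders. The right side of (6) is the mean of $e^{i(2\vartheta_t-\vartheta_0-\vartheta_{2t})}$, so it tends to zero along integer times. The limit holds along real times too, since bounded time shifts of these observables form compact families in $L^1$.

(b) The phase $S_t$ depends only on $f$, so we may compute it with $Y$. With $u=Y\cdot v$, (2) gives $S_t=\lambda t-u\circ\Phi_t+u$. Since the flow is mixing, (5) shows that the only possible atom is at $-\lambda$, and that its mass is $|\int e^{iu}d\mu|^2$. Integration over directions gives $\int e^{\pm iu}d\mu=\mathcal J(Y)$. The integrand of (6) is $\exp i(u-2u\circ\Phi_t+u\circ\Phi_{2t})$, and threefold mixing gives the stated limit.

(c) Here $\psi_n'=\mathcal U^{-1}\psi_n\sim e^{-iu}$ by (3), so the overlap tends to $\mathcal J(Y)$. Weak convergence bounds $\limsup M_n^2$ by the largest atom of $\nu$, which is $\mathcal J(Y)^2$. ∎

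**The three perturbations of [1].** For a dilation about the center by the factor $1+\delta k/k$, the limiting overlap is

$$
\frac1{|\Omega|}\int_\Omega J_0(\delta k\,|x|)\,dx .
$$

It is the same for almost all states. For $L=2$, the mean of $|x|^2$ is $(16/3+3\pi/2)/(4+\pi)$, so the overlap is approximately $1-0.35\,\delta k^2$ at small $\delta k$. This accounts for both the scale $\delta k\simeq1$ and the weak state dependence found in [1].

For a similarity field, the normal displacements at the midpoints of the straight walls add up to $2\lambda$. Those at the tips of the caps add up to $(L+2)\lambda$. Stretching gives sums proportional to $(0,2)$, and a uniform displacement gives sums proportional to $(2,2)$. Both perturbations are therefore shape changing. For each, $M_n\to0$ at $\epsilon=s/k_n$ for every fixed $s\neq0$, however small. By a diagonal argument this already happens along some sequence $\epsilon_n=o(1/k_n)$.

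The long-time formula of [1] involves the fourth power of the overlap. It corresponds to the opposite order of limits. Suppose that $k_n^2$ is simple and that no nonzero level difference of $H_1$ equals one of $H_2$. Expansion in eigenstates shows that the infinite-time average of $\mathcal A_n$ is then the sum of the squared atoms of $\nu_n$. By the Theorem, this sum tends to $0$ in case (a) and to $\mathcal J(Y)^4$ in case (c). Rigid motions preserve the spectrum, so they never satisfy this nonresonance assumption.

## 4. Conclusions

For smooth wall displacements of the order of a wavelength, almost all eigenstates of the stadium lose their identity unless the deformation is, to first order, a combination of translation, rotation and dilation. There are no further special deformations and no resonant strengths. For similarities, the limiting overlap is $\mathcal J(Y)$ and the echo amplitude settles at $\mathcal J(Y)^2\mathcal J(2Y)$.

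In [1], a change in the strength of the optical wall is modelled by a uniform displacement. Although this perturbation appears intermediate at $k\simeq100$, at high energy it belongs with stretching, and its echo signal tends to the fully dephased value $P_2=1/2$.

These results concern hard walls and quantum ergodic sequences of states. They give no rate of convergence, and the precise scale below $1/k$ at which a shape-changing deformation first mixes the states remains to be determined rigorously.
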